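# Reduced limits from the cokernel of normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson's Reduced Limit Lemma says that a generically reduced flat limit with normal, suitably arranged components is reduced, and that the generic fiber is then $S_2$ or normal. We give a short proof. All three conclusions express the vanishing of one sheaf, and the snake lemma embeds that sheaf, modulo the parameter, in a sheaf depending only on the reduced limit. No branchvarieties, Chow classes or deformations of nodal curves are needed. We also derive the companion lemma on geometric vertex decompositions from Gauss's lemma, and give a brief proof that Schubert varieties are normal and Cohen–Macaulay.

## 1. Statement of results

Let $S$ be an irreducible normal Noetherian scheme with generic point $\eta$, and let $F\subseteq\mathbb P^n\times S$ be a closed subscheme, flat over $S$. Fix $o\in S$. Write $A_1,\dots,A_k$ for the components of $Y=(F_o)_{\rm red}$, and put
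$$D_i=A_i\cap(A_1\cup\dots\cup A_{i-1})\qquad(i\ge2),$$
with its scheme structure.

### 1.1. General limits

The following is the main theorem of [K].

**Reduced Limit Lemma.** *Let $F_\eta$ be geometrically reduced, of pure dimension $d$, and connected in codimension 1. Let $F_o$ be generically geometrically reduced, with each $A_i$ normal (geometrically normal, if $S$ is not regular at $o$). Suppose that one of the following holds.*

1. *$k=1$.*
2. *$k=2$, both $A_i$ are geometrically irreducible, $D=A_1\cap A_2$ is reduced and irreducible, and $F_\eta$ is geometrically connected in codimension 1.*
3. *$F_o$ is reduced through codimension 1, and every $D_i$ is reduced of pure dimension $d-1$.*

*Then $F_o$ is reduced and $F_\eta$ is $S_2$. In case (1), $F_\eta$ is normal and irreducible. In case (2), $F_\eta$ is normal if it is geometrically irreducible.*

The word "geometrically" appears here in three places where the statement in [K] leaves it implicit. (The abstract of [K] concerns the geometric generic fiber, and its proofs extend ground fields freely.) Omitting any of the three makes the lemma false.

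- *Connectedness in (2).* Over $\mathbb C[t]_{(t)}$, put $r=\sqrt{1+t}$. The conjugate skew lines $\{y=\pm rx,\ z=\pm trw\}\subset\mathbb P^3$ form an irreducible curve over $\mathbb C(t)$. Its limit is two crossing lines with an embedded point.
- *Irreducibility in the last assertion.* The conic $y^2=(1+t)x^2$ is irreducible over $\mathbb C(t)$ but not normal.
- *Normality over a singular base.* This matters only for imperfect residue fields. Over $\mathbb F_2(a,b)$, let $S$ be the normal cone $x^2+ay^2+bz^2=0$, with vertex $o$. The curve $u^2+w^2u=a,\ v^2+w^2v=b$ is regular: it is étale over $w\neq0$, and its ring modulo $w$ is a field. It is geometrically integral by Artin–Schreier theory. Let $C$ be its regular completion and $F=C\times S$. Then $F_o=C$ is normal. But on $F_\eta$ the function $(x+yu+zv)/w$ is not regular, while its square $y^2u+z^2v$ is.

The last example defeats the normality assertion. We make no claim about reducedness alone in that setting.

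Case (1) goes back to Hironaka [Hi]; see also [Ha, III.9.12]. Kollár's local flatness criteria [Ko1], [Ko2, Ch. 10] extend it, and overlap with case (3). For case (2) we know only the proof in [K]. That proof matches the components of the limit branchvariety of [AK] with the $A_i$ by a Chow class computation, and then compares gluings. It obtains $S_2$ by a separate induction. It obtains normality by slicing to nodal curves, blowing up their nodes and studying dual graphs.

Our proof keeps Hironaka's idea of normalizing and applying Nakayama's lemma, and Knutson's idea that connectedness in codimension 1 settles case (2). The simplification comes from working with the cokernel $\mathcal Q$ of the *full* normalization of the total space. Over a discrete valuation ring with parameter $t$, the kernel of $t$ on $\mathcal Q$ is the nilradical of $F_o$. The cokernel of $t$ embeds in a sheaf filtered by the $\mathcal O_{D_i}$. Reducedness, $S_2$ and normality then come out together.

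### 1.2. Geometric vertex decompositions

Let $H$ be of finite type over a field, and let $\overline X\subseteq H\times\mathbb P^1$ be an integral closed subscheme not contained in $H\times\{\infty\}$. Let $\Pi$ be its image in $H$, and define $\Lambda$ by $\Lambda\times\{\infty\}=\overline X\cap(H\times\{\infty\})$. Let $F_0$ be the flat limit of $z\cdot\overline X$ as $z\to0$, where $z$ scales the coordinate on $\mathbb P^1$. These degenerations come from [KMY].

**Geometric Vertex Decomposition Lemma.** *Suppose that $\Pi$ is normal and $\overline X\to\Pi$ is birational.*

1. *As schemes, $F_0=(\Pi\times\{0\})\cup(\Lambda\times\mathbb P^1)$. So $F_0$ is reduced if $\Lambda$ is.*
2. *If $\Pi$ and $\Lambda$ are Cohen–Macaulay, so are $F_0$ and $\overline X$.*
3. *The non-normal locus of $\overline X$ is a union of whole lines $\{p\}\times\mathbb P^1$. If $\Pi$ is Cohen–Macaulay, the same holds for the non-Cohen–Macaulay locus.*
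4. *Each codimension 1 component of the singular (non-regular) locus of $\overline X$ has the form $E\times\mathbb P^1$, where $E\subseteq\Lambda_{\rm sing}$ has codimension 1 in $\Lambda$. If there are none and $\Lambda$ is $S_2$, then $\overline X$ is normal.*

Parts (1), (2) and (4) are in [K], under the assumption that $\Lambda$ is geometrically reduced. Part (3) is what we apply to Schubert varieties.

### 1.3. Structure of the paper

Section 2 collects standard facts. The Reduced Limit Lemma is proved in §§3.1–3.2. Section 3.3 adds what is needed in case (2) when $S$ is singular at $o$ and $D$ is not geometrically integral. Sections 3.4 and 4 treat vertex decompositions and Schubert varieties, and do not depend on §§3.1–3.3. No result of [K] or [AK] is used.

## 2. Geometric preliminaries

### 2.1. Serre conditions

We use Serre's criterion (normal means $R_1$ and $S_2$) and the depth lemma [BH, 1.2.9]. The latter says that for an exact sequence $0\to M'\to M\to M''\to0$ of finite modules over a Noetherian local ring,
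$$\operatorname{depth}M'\ge\min(\operatorname{depth}M,\operatorname{depth}M''+1),\qquad \operatorname{depth}M''\ge\min(\operatorname{depth}M,\operatorname{depth}M'-1).$$
Being reduced, $S_2$ or normal descends along extensions of the ground field.

### 2.2. Flat families of projective varieties

Let $R$ be a complete discrete valuation ring with parameter $t$, fraction field $K$ and infinite residue field. Let $X$ be finite over $\mathbb P^n_R$ and flat over $R$, with $X_K$ of pure dimension $d$. Then $X_o$ has pure dimension $d$, and $\dim\mathcal O_{X,x}+\dim\overline{\{x\}}=d+1$ for all $x\in X$. If $X$ is reduced, its normalization is finite, since $R$ is excellent.

A scheme of pure dimension $d\geq 1$ is *connected in codimension 1* if removing a closed subset of dimension less than $d-1$ always leaves it connected. Equivalently, any two components are joined by a chain of components in which neighbors meet in dimension at least $d-1$.

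We need two classical theorems.

- **Bertini** [FL, Theorem 2.1], [MNP]. Let $V$ be an irreducible projective variety over an algebraically closed field, and $f:V\to\mathbb P^n$ a morphism. The preimage of any linear space of codimension less than $\dim f(V)$ is connected.
- **Zariski.** A connected projective $R$-scheme has connected special fiber. This follows from the theorem on formal functions [Ha, III.11.1].

The next lemma is well known. The slicing argument is the one used in [K, Proposition 2].

**Lemma 1.** *If $d\ge1$ and $X_{\overline K}$ is connected in codimension 1, then so is $X_o$.*

*Proof.* Let $Z\subseteq X_o$ be closed of dimension less than $d-1$. Choose $d-1$ linear forms over $R$ whose zero locus $X'\subseteq X$ misses $Z$ and has $\dim X'_o=1$.

By Bertini, $X'$ meets each component of $X_{\overline K}$ in a connected set. It also meets every intersection of two components that has dimension $d-1$. Hence $X'_K$ is connected. Every component of $X'$ has dimension at least 2, so $X'_K$ is dense in $X'$. Thus $X'$ is connected, and by Zariski so is $X'_o$.

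The connected set $X'_o$ avoids $Z$ and meets every component of $X_o$. So $X_o\setminus Z$ is connected. ∎

## 3. Proofs

### 3.1. The cokernel of normalization

In this subsection $S=\operatorname{Spec}R$, with $R$ as in §2.2. We assume that $F_K$ is reduced of pure dimension $d$, that $F_o$ is generically reduced, and that the $A_i$ are normal. We allow each $A_i$ to be a disjoint union of components of $Y$.

The scheme $F$ is reduced, by flatness. Let $\widetilde{\mathcal O}$ be the normalization of $\mathcal O=\mathcal O_F$, and let $\mathcal N$ be the nilradical of $\mathcal O_{F_o}$. Put
$$\mathcal Q=\widetilde{\mathcal O}/\mathcal O,\qquad \mathcal C=\Big(\bigoplus_i\mathcal O_{A_i}\Big)\Big/\mathcal O_Y .$$
Let $\mathcal T\subseteq\mathcal Q$ consist of the sections supported in codimension at least 2 in $F$. All these sheaves are coherent.

For closed subschemes $V,W$ there is an exact sequence $0\to\mathcal O_{V\cup W}\to\mathcal O_V\oplus\mathcal O_W\to\mathcal O_{V\cap W}\to0$. It shows that $\mathcal C$ has a filtration with quotients $\mathcal O_{D_2},\dots,\mathcal O_{D_k}$.

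**Lemma 2.** *Let $\mathcal G$ be $\mathcal Q$ or $\mathcal T$. Then $\mathcal Q/\mathcal G$ has no $t$-torsion, and*
$$\ker(t:\mathcal G\to\mathcal G)\cong\mathcal N,\qquad \mathcal G/t\mathcal G\subseteq\mathcal C.$$
*If $\mathcal G/t\mathcal G=0$, then $F_o$ is reduced and $F$ is $S_2$. If moreover $\mathcal G=\mathcal Q$, then $F$ is normal.*

*Proof.* At a generic point of $F_o$, the maximal ideal of $\mathcal O$ is generated by the nonzerodivisor $t$. So $\mathcal O$ is a discrete valuation ring there, and $\mathcal Q$ vanishes there. By finiteness and dimension, these points account for all prime divisors of the normalization lying in $t=0$.

A local section $f$ of $\widetilde{\mathcal O}$ therefore restricts to a rational function on each $A_i$. This function is integral over $\mathcal O_{A_i}$, hence regular. All the restrictions vanish exactly when $f/t$ has no poles. Thus
$$\widetilde{\mathcal O}/t\widetilde{\mathcal O}\subseteq\bigoplus_i\mathcal O_{A_i}.\tag{1}$$
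The snake lemma for multiplication by $t$ gives
$$0\to\ker(t|_{\mathcal Q})\to\mathcal O/t\mathcal O\to\widetilde{\mathcal O}/t\widetilde{\mathcal O}\to\mathcal Q/t\mathcal Q\to0 .$$
By (1), the middle map has kernel $\mathcal N$ and image $\mathcal O_Y$. This proves the displayed claims for $\mathcal Q$. (The kernel of this map is computed similarly in [AK, §2].)

At a point of codimension at most 1 in $F$, either $t$ is a unit or $\mathcal Q$ vanishes. So $ts\in\mathcal T$ implies $s\in\mathcal T$. Hence $\mathcal Q/\mathcal T$ has no $t$-torsion, and both claims pass to $\mathcal T$.

Suppose $\mathcal G/t\mathcal G=0$. Every nonempty closed subset of $F$ meets $F_o$, so $\mathcal G=0$ by Nakayama's lemma. Then $\mathcal N=0$ and $\mathcal T=0$. At a point of codimension at least 2, $\widetilde{\mathcal O}$ has depth at least 2 and $\mathcal Q$ now has depth at least 1. So $\mathcal O$ has depth at least 2, and $F$ is $S_2$. Finally, $\mathcal Q=0$ means that $F$ is normal. ∎

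### 3.2. Proof of the Reduced Limit Lemma

**Base change.** Let $(R_0,\mathfrak m)$ be the localization of $\mathcal O_{S,o}[u]$ at the prime generated by $\mathfrak m_o$. Replacing $S$ by $\operatorname{Spec}R_0$ extends the ground fields of both fibers by one transcendental. This preserves the hypotheses and makes the residue field infinite.

Now choose a complete discrete valuation ring $R$ dominating $R_0$ [EGA, II.7.1.7]. If $R_0$ is regular, use the $\mathfrak m$-adic order valuation (or $R_0[[t]]$ if $R_0$ is a field), so that the residue field extension is purely transcendental. It suffices to prove reducedness, $S_2$ and normality after base change to $R$.

The $A_i$ stay normal. The scheme $Y$ stays reduced, being reduced and generically geometrically reduced. In case (3), the support of $\mathcal N$ still has dimension less than $d-1$, and all associated points of the $D_i$ still have dimension $d-1$.

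In case (2), the $A_i$ stay integral. So does $D$, if $S$ is regular at $o$ or $D$ is geometrically integral. We assume for now that $D$ stays integral, and remove this assumption in §3.3.

By Lemma 2, it remains to show that $\mathcal G/t\mathcal G=0$. We take $\mathcal G=\mathcal Q$ when normality is claimed, and $\mathcal G=\mathcal T$ otherwise.

**Case (1).** Here $\mathcal C=0$. The original $F_\eta$ is then normal and connected, hence irreducible.

**Case (3).** Suppose $x$ is an associated point of $\mathcal T/t\mathcal T\subseteq\mathcal C$. It is an associated point of some $D_i$, so it has codimension 1 in $F_o$ and codimension 2 in $F$. Then $\mathcal T_x$ has finite length, so $t$ acts nilpotently on it. But $t$ also acts injectively, because $\mathcal N_x=0$. So $\mathcal T_x=0$, a contradiction.

**Case (2).** Here $d\ge1$ and $\mathcal C=\mathcal O_D$, so $\mathcal J=\mathcal G/t\mathcal G$ is an ideal of $\mathcal O_D$.

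The preimage of $\mathcal G$ in $\widetilde{\mathcal O}$ is a sheaf of rings: for $\mathcal G=\mathcal T$, it consists of the sections lying in $\mathcal O$ at all points of codimension at most 1. It defines a finite birational morphism $X\to F$, with $X$ flat over $R$.

If $\mathcal G=\mathcal Q$, then $X_{\overline K}$ is birational to $F_{\overline K}$, hence irreducible. If $\mathcal G=\mathcal T$, the two agree outside codimension 2. Either way $X_{\overline K}$ is connected in codimension 1. By Lemma 1, so is $X_o$.

Since $\widetilde{\mathcal O}/\mathcal O_X=\mathcal Q/\mathcal G$ has no $t$-torsion, (1) identifies $\mathcal O_{X_o}$ with the preimage of $\mathcal J$ in $\mathcal O_{A_1}\oplus\mathcal O_{A_2}$. So away from the zero locus $V(\mathcal J)\subseteq D$, the scheme $X_o$ is the *disjoint* union of $A_1$ and $A_2$. Therefore
$$\dim V(\mathcal J)=\dim D=d-1.\tag{2}$$
As $D$ is integral, $\mathcal J=0$. ∎

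### 3.3. When $D$ does not stay integral

Here $S$ is not regular at $o$, so the $A_i$ are geometrically normal. In this subsection $F$ and $D$ denote the objects over $R_0$, while $\mathcal G,\mathcal J,\mathcal N$ remain those over $R$.

The proof of (2) did not use integrality of $D$. Let $e(\cdot)$ denote the degree in dimension $d-1$ of a coherent sheaf, read from its Hilbert polynomial. Then (2) gives $e(\mathcal J)<\deg D$. A finite $R$-module $M$ satisfies $\dim M/tM=\dim\ker(t|_M)+\operatorname{rank}M$. Applying this to $H^0(\mathcal G(m))$ for $m\gg0$ gives
$$e(\mathcal N)+e(\mathcal G_K)=e(\mathcal J)<\deg D.\tag{3}$$

**Reducedness and $S_2$.** The sheaf $\mathcal N$ is pulled back from the nilradical of $F_o$, which is supported on the integral scheme $D$ by Lemma 2. So $e(\mathcal N)$ is a multiple of $\deg D$, and must be 0. Thus $F_o$ is reduced through codimension 1, and case (3) applies.

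**Normality.** Let $F_\eta$ be geometrically irreducible, so that $\mathcal G=\mathcal Q$. If $F_\eta$ is not normal then, being $S_2$, it is non-normal along a prime divisor $Z_\eta$. The normalization of $F_K$ dominates the base change of that of $F_\eta$. So (3) gives
$$\deg Z_\eta\le e(\mathcal Q_K)<\deg D.$$

Let $Z$ be the closure of $Z_\eta$ in $F$. It lies in the non-smooth locus of $F\to S$, whose special fiber is contained in the union of $D$ and a set of dimension less than $d-1$. The fiber $Z_o$ is nonempty, and its components have dimension at least $d-1$. So $Z_o=D$ as sets.

Choose linear forms $x_0,\dots,x_d$ over $R_0$ with general reductions. Then $x_0,\dots,x_{d-1}$ have no common zero on $D$. Moreover $(x_0:\dots:x_d)$ maps $D$ birationally onto a hypersurface, necessarily of degree $\deg D$. To see this, fix a geometric point of $D$ at which $A_1$ is smooth. A general center of projection misses the tangent space to $A_1$ there, and the cone over $D$ with that vertex, since both have dimension at most $d$. The fiber of $D\to\mathbb P^d$ through that point is therefore a single reduced point.

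The homogeneous coordinate ring of $Z$ is a domain. By Nakayama's lemma it is finite over the normal ring $R_0[x_0,\dots,x_{d-1}]$, and its rank is $\deg Z_\eta$. So the minimal polynomial of $x_d$ is a form over $R_0$, monic in $x_d$, of degree at most $\deg Z_\eta$. Its reduction modulo $\mathfrak m$ vanishes on the image of $D$. Hence $\deg D\le\deg Z_\eta$, a contradiction. ∎

### 3.4. Proof of the Geometric Vertex Decomposition Lemma

The assertions are local on $\Pi$, so let $\Pi=\operatorname{Spec}A$. Use homogeneous coordinates $y,y'$ on $\mathbb P^1$. Then $\overline X$ is the closure of the graph $y/y'=\varphi$ of some $\varphi\in\operatorname{Frac}A$. Put
$$I=\{c\in A: c\varphi\in A\}.$$

A form vanishes on $\overline X$ exactly when it equals $(y-\varphi y')h$ for a form $h$ over $\operatorname{Frac}A$. For the valuation $v$ at any height one prime, Gauss's lemma gives
$$v\big((y-\varphi y')h\big)=\min(0,v(\varphi))+v(h).$$
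Since $A$ is normal, the product has coefficients in $A$ exactly when $h$ has coefficients in $I$. Thus
$$\text{the ideal of }\overline X\text{ in }A[y,y']\text{ is }(y-\varphi y')\,I[y,y'].\tag{4}$$
This fact is classical; see [N, (11.13)]. Setting $(y,y')=(1,0)$ shows that $I$ is the ideal of $\Lambda$ in $A$.

**Part (1).** The total space of the degeneration is the closure of the graph of $z\varphi$ over $A[z]$. The ideal of denominators of $z\varphi$ is $I[z]$. Applying (4) to it and setting $z=0$, we find that $F_0$ has ideal $y\,I[y,y']=(y)\cap I[y,y']$.

**Part (2).** The ideal sheaves of $\overline X$ and $F_0$ in $\Pi\times\mathbb P^1$ are both isomorphic to $I\boxtimes\mathcal O(-1)$. (Compare the biliaison isomorphisms of Klein and Rajchgot [KR].)

By the depth lemma, a subscheme of pure codimension 1 in a Cohen–Macaulay variety is Cohen–Macaulay at a point exactly when its ideal is a maximal Cohen–Macaulay module there. So if $\Pi$ is Cohen–Macaulay, each of $\Lambda$, $F_0$, $\overline X$ is Cohen–Macaulay at a point over $p\in\Pi$ exactly when $I_p$ is maximal Cohen–Macaulay. This proves (2).

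**Part (3).** By (4), the fiber of $\overline X$ over $p$ is cut out by the forms $cy-(c\varphi)y'$ with $c\in I$. If one of them is nonzero at $p$, then $\varphi$ or $1/\varphi$ is regular at $p$, and $\overline X\to\Pi$ is an isomorphism near $p$. Otherwise the fiber is the whole line. The Cohen–Macaulay assertion follows, since the condition just found depends only on $p$.

Suppose the fiber over $p$ is a whole line. Then $p$ has codimension at least 2, because in a valuation ring $\varphi$ or $1/\varphi$ is regular. So $A_p$ and the reflexive module $I_p=A_p\cap\varphi^{-1}A_p$ have depth at least 2. At a closed point of the line, their pullbacks have depth at least 3. Hence $\mathcal O_{\overline X}$ has depth at least 2 there.

By Serre's criterion, a generic point $x$ of the non-normal locus has depth at most 1. So $x$ must be the generic point of a whole line $\{p\}\times\mathbb P^1$, and its closure is $\overline{\{p\}}\times\mathbb P^1$.

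**Part (4).** Keep this $x$ and $p$, and let $\mathcal O'$ be the local ring of $\overline X$ at $(p,\infty)$. Then $\mathcal O_{\Lambda,p}$ is the quotient of $\mathcal O'$ by a nonzerodivisor, and $\mathcal O_{\overline X,x}$ is the localization of $\mathcal O'$ at a prime of coheight 1.

So these two rings have the same dimension. The ring $\mathcal O_{\Lambda,p}$ is not regular, since otherwise $\mathcal O'$ and $\mathcal O_{\overline X,x}$ would be. Also
$$\operatorname{depth}\mathcal O_{\Lambda,p}=\operatorname{depth}\mathcal O'-1\le\operatorname{depth}\mathcal O_{\overline X,x}\le1.$$
If $\Lambda$ is $S_2$, the common dimension is therefore 1. The codimension 1 components of the singular and non-normal loci are the same, so both assertions follow. ∎

## 4. An application to Schubert varieties

Let $G$ be a connected reductive group over an algebraically closed field, with opposite Borel subgroups $B,B_-$. For $w$ in the Weyl group, let $X_w=\overline{B_-wB/B}$.

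For a simple reflection $s$, the map $\pi:G/B\to G/P_s$ is a Zariski locally trivial $\mathbb P^1$-bundle. By the Bruhat decomposition [Sp, Ch. 8], $\pi^{-1}\pi(X_w)$ is a Schubert variety. Either it equals $X_w$, or $X_w\to\pi(X_w)$ is birational.

The next theorem is well known [R]. Induction through the maps $\pi$ is due to Seshadri [Se] for normality, and to Brion [B], using Grothendieck duality, for Cohen–Macaulayness; see also [L]. We induct on the fixed point as in [K], but need neither a degeneration nor a description of $\Lambda$.

**Theorem.** *Every $X_w$ is normal and Cohen–Macaulay.*

*Proof.* Call a point *good* if its local ring is normal and Cohen–Macaulay. Every $B_-$-orbit contains a point $vB$. So it suffices to show, by induction on the length of $v$, that $vB$ is a good point of every Schubert variety containing it. For $v=1$, the only such variety is $G/B$.

Otherwise choose $s$ with $vs<v$, and suppose $vB\in X_w$. Put $\Pi=\pi(X_w)$ and $p=\pi(vB)=\pi(vsB)$. By induction, $vsB$ is a good point of $\pi^{-1}(\Pi)$. So $p$ is a good point of $\Pi$, and we are done if $X_w=\pi^{-1}(\Pi)$.

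In the birational case, trivialize $\pi$ over a good neighborhood of $p$ in $\Pi$, choosing the section at infinity different from $X_w$. Apply part (3) of the Geometric Vertex Decomposition Lemma. If $vB$ were a bad point of $X_w$, then the whole line $\pi^{-1}(p)$ would consist of bad points of $X_w$. That line contains $vsB$, contradicting the induction hypothesis. ∎
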